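\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\ch}[2]{\langle #1,#2\rangle}

\title[Multiple SLE and circular $\beta$-ensembles]{Multiple SLE, Dotsenko--Fateev integrals, and circular $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the joint law of the position of a bulk point relative to a system of multiple SLE$_\kappa$ curves and of the conformal radius of its component. The formula holds for any number of curves, every link pattern and every $0<\kappa<8$, and it consists of absolutely convergent Dotsenko--Fateev integrals. It yields Schramm's formula and the Green's function of each curve. For $n$ curves with common endpoints, the number of curves passing to the right of a point has exactly the law of the number of points in an arc for a circular Jacobi ensemble with $\beta=8/\kappa$. This number is asymptotically normal with variance $\frac{\kappa}{4\pi^2}\log n$.
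\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the family of Dotsenko--Fateev integrals
\begin{equation}\label{DF}
\int\prod_{a=1}^N\Big((w_a-z)^{\gamma-1+\nu}(w_a-\bar z)^{\gamma-1-\nu}\prod_{j=1}^{2N}(w_a-x_j)^{-\gamma}\Big)\prod_{a<b}(w_a-w_b)^{2\gamma}\,dw .
\end{equation}
Here the $x_j$ are real, $z$ lies in the upper half-plane, $\gamma=4/\kappa$, and each variable runs from $\bar z$ to $z$, crossing the real line once. The screening method \cite{DF} suggests that such integrals describe how $N$ interacting SLE$_\kappa$ curves with endpoints $x_j$ look from $z$. It does not say which contours belong to which event, and it is not a proof.

There are two basic questions. Between which curves does $z$ lie? How likely is a given curve to pass close to $z$? For one curve, the answers are Schramm's formula \cite{S} and the SLE Green's function, see \cite{LR}. Gamsa and Cardy \cite{GC} predicted the analog of Schramm's formula for two curves with common endpoints, and the case $\kappa=8/3$ was proved in \cite{BV}. Dub\'edat \cite{D15} showed that for $n$ such curves the probabilities solve an ordinary differential equation of order $n+1$. Lenells and Viklund \cite{LV1} answered both questions for two curves growing toward infinity, with $\kappa\le4$. Their proof rests on the asymptotic analysis of one-fold Dotsenko--Fateev integrals which they developed in \cite{LV2}. Pairs of chordal curves are also considered in \cite{Cai}.

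For more curves, the underlying differential equations are well understood. Moments of the conformal radius solve the radial BPZ system \cite{FW,HW}, and Zhang \cite{Zg} constructed Coulomb gas solutions of that system. Huang and Wu \cite{HW} computed the dimension of its solution space and gave a probabilistic basis for $\kappa\le4$, whose elements are in general not explicit. To our knowledge, no formula was available for either question with three or more curves and general $\kappa$.

We answer both questions for every $N$, every link pattern and every $\kappa\in(0,8)$. In fact we find the joint law of the face containing $z$ and the conformal radius seen from $z$.

\subsection{Brief description of method}
Contours from $\bar z$ to $z$ already appear in \cite{LV1}. We use them for all the variables. The integrals then converge without regularization for all $\kappa<8$, and they become singular only when a contour is trapped between two merging boundary points. In that limit exactly one variable is absorbed, whatever the number of trapped contours.

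The main difficulty in \cite{LV1,LV2} is to control the integrals uniformly near the whole boundary of the configuration space. We avoid this step. When the exponent of the conformal radius is large, a perturbation argument shows that the probabilistic quantities span the rotation invariant solutions of the BPZ system. The coefficients of an integral in this basis are found by merging one pair of points at a time, as Flores and Kleban \cite{FK} did for boundary correlation functions. Analytic continuation then gives all exponents. The $q$-binomial coefficients which appear are familiar from the quantum group method of \cite{KP}.

\subsection{An example}
Consider $n$ curves from $0$ to $\infty$, and let $H$ be the number of them which pass to the right of $e^{i\theta}$. Let $\varphi_1,\dots,\varphi_n\in(0,\pi)$ have joint density proportional to
\[
\prod_a\sin^{8/\kappa-2}\varphi_a\prod_{a<b}|\sin(\varphi_a-\varphi_b)|^{8/\kappa}.
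\]
We show that $H$ has the same law as $\#\{a:\varphi_a<\theta\}$. For $n=1$ this is Schramm's formula. For $\kappa=4$ the ensemble is the CUE. Circular ensembles are known to govern the driving functions of multiple radial SLE \cite{Ca}. The identity here is of a different kind, since it concerns the position of the completed curves.

\subsection{Organization of the paper}
Section \ref{mainsec} contains the four main theorems. The case of one curve is discussed in Section \ref{onesec}. In Section \ref{methodsec} we develop the method and prove the general formula. Sections \ref{greensec}--\ref{jacobisec} treat Green's functions, curves growing toward infinity, and the circular Jacobi ensemble.

\section{Four theorems}\label{mainsec}

\subsection{Notation}
We fix $0<\kappa<8$ and put
\[
\gamma=\frac4\kappa,\quad h=\frac{6-\kappa}{2\kappa},\quad d=1+\frac\kappa8,\quad
B=\int_\R\frac{dt}{(t^2+\frac14)^{\gamma}}=\frac{2\pi\Gamma(2\gamma-1)}{\Gamma(\gamma)^2}.
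\]
Note that $2h+\gamma/2=2\gamma-1>0$. The exponent $s$ of the conformal radius is parametrized by
\begin{equation}\label{sdef}
s=\frac{(\gamma-1)^2-\nu^2}{2\gamma},\qquad|\re\nu|<\gamma .
\end{equation}
Thus $\re s>d-2$. We have $s=0$ for $\nu=\gamma-1$, and $s\to d-2$ as $\nu\to\gamma$.

We work in the unit disk $\D$, with the bulk point at $0$. The boundary points are $e^{i\theta_j}$, where $\theta_1<\dots<\theta_{2N}<\theta_1+2\pi$. Set $\theta_{j+2N}=\theta_j+2\pi$ and $I_j=(\theta_j,\theta_{j+1})$. Indices are read modulo $2N$. For a planar pairing $\sigma$ of the points, $\PP_\sigma$ is the law of multiple SLE$_\kappa$ and $Z_\sigma$ is its pure partition function; their properties are recalled in Section \ref{factsec}.

A \emph{link} is a pair $(j,k)$ with $j<k<j+2N$. It \emph{covers} $I_j,\dots,I_{k-1}$, and it is a \emph{leaf} if $k=j+1$. A \emph{pattern} $\alpha$ is a set of $N$ links which uses each point once and whose covered arcs are pairwise nested or disjoint. Equivalently, it is a planar pairing $\bar\alpha$ together with one of its $N+1$ faces, namely the face bordered by the uncovered intervals. There are $\binom{2N}N$ patterns.

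Let $E_\alpha$ be the event that $0$ lies in this face. Precisely, each curve is homotopic in $\overline\D\setminus\{0\}$ to the arc covered by its link. Let $\CR$ be the conformal radius, seen from $0$, of the component of $0$ in the complement of all the curves. Our object of study is
\begin{equation}\label{Zdef}
\cZ_\alpha=Z_{\bar\alpha}\,\E_{\bar\alpha}\big[\CR^s;\,E_\alpha\big].
\end{equation}

Let $\ch uv=\pm2\sin\frac{v-u}2$, with the sign that makes the real part positive. If $\re u=\re v$, let $\ch uv=|2\sin\frac{v-u}2|$. Powers are principal. Put
\[
\Omega_0=\prod_{j<k}\ch{\theta_j}{\theta_k}^{\gamma/2}\prod_{a,j}\ch{u_a}{\theta_j}^{-\gamma}\prod_{a<b}\ch{u_a}{u_b}^{2\gamma},\qquad
\Omega=\Omega_0\,e^{i\nu(\sum_au_a-\frac12\sum_j\theta_j)} .
\]
Given nonnegative integers $m=(m_1,\dots,m_{2N})$, place $m_j$ of the variables $u_a$ on a vertical line through $I_j$, for $j=1,\dots,2N$. Write $t_a=\im u_a$, $|m|=\sum m_j$ and $m!=\prod m_j!$, and define
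\begin{equation}\label{Idef}
\cI_m=\frac1{B^Nm!}\int_{\R^N}\Omega\,dt\quad(|m|=N),\qquad
\cJ_m=\frac1{B^Nm!}\int_{\R^{N-1}}\Omega_0\,dt\quad(|m|=N-1).
\end{equation}
The substitution $e^{iu}=(w-z)/(w-\bar z)$ turns $\cI_m$ into \eqref{DF} times an elementary factor.

Finally, let $[M]=\sin(\pi\gamma M)/\sin(\pi\gamma)$ and $[M]!=[1]\cdots[M]$. For $|m|=N$ and a link $\ell=(j,k)$, set
\[
M_\ell=m_j+\dots+m_{k-1}-\tfrac12(k-j-1).
\]
For a pattern $\beta$ we put $K(m,\beta)=0$ unless $M_\ell\ge1$ for all $\ell\in\beta$, in which case
\begin{equation}\label{Kdef}
K(m,\beta)=e^{i\pi\nu\omega}\,\frac{\prod_{\ell\in\beta}[M_\ell]}{\prod_j[m_j]!},\qquad\omega=r-2(m_1+\dots+m_r).
\end{equation}
Here $I_r$, $1\le r\le2N$, is any interval not covered by $\beta$. We will see that the quotient is a product of Gaussian multinomial coefficients, so it is defined for every $\kappa$.

\subsection{Statements}

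\begin{thm}[Face and conformal radius]\label{th1}
Let $N\ge1$ and $|\re\nu|<\gamma$. Then \eqref{Zdef} and \eqref{Idef} converge absolutely, and
\begin{equation}\label{main}
\cI_m=\sum_\beta K(m,\beta)\,\cZ_\beta\qquad\text{whenever }|m|=N .
\end{equation}
These equations can be solved for each $\cZ_\alpha$ as follows.
\begin{enumerate}
\item[(a)] Define $m(\alpha)$ by letting $m_{2N}$ be the number of links of $\alpha$ which cover $I_{2N}$, letting $m_j=1$ for each of the other links $(j,k)$, and letting all remaining entries vanish. In a suitable order, the matrix $K(m(\alpha),\beta)$ is triangular, with diagonal entries $e^{i\pi\nu\omega}$.
\item[(b)] Suppose that each link of $\alpha$ covers exactly one leaf. Let $m_j$ be the number of links covering $I_j$ if $(j,j+1)$ is a leaf, and $m_j=0$ otherwise. Then $\cZ_\alpha=e^{-i\pi\nu\omega}\cI_m$.
\end{enumerate}
\end{thm}

The choice $\nu=\gamma-1$ gives $Z_{\bar\alpha}\PP_{\bar\alpha}(E_\alpha)$, and summing over the faces gives $Z_{\bar\alpha}$. This is Schramm's formula for an arbitrary multiple SLE.

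Next, let $\CR_\ell$ be the conformal radius of the complement of the single curve $\eta_\ell$, and let $\mathbf e_j$ be the $j$th unit vector.

\begin{thm}[Green's functions]\label{th2}
For every planar pairing and each of its curves, the limit
$G_\ell=\lim_{\epsilon\downarrow0}\epsilon^{d-2}\,\PP(\CR_\ell\le\epsilon)$
exists and is finite. For every pattern $\alpha$,
\begin{equation}\label{green}
\sum_{\ell}G_\ell=\frac2{(2-d)Z_{\bar\alpha}}\lim_{\nu\uparrow\gamma}(\gamma-\nu)\cZ_\alpha,
\end{equation}
where the sum is over the curves bordering the face of $\alpha$. The right-hand side is given by Theorem \ref{th1} and
\begin{equation}\label{residue}
\lim_{\nu\uparrow\gamma}(\gamma-\nu)\cI_m=\sum_{j:\,m_j\ge1}e^{i\pi\gamma(j-m_j-2\sum_{l<j}m_l)}\,\cJ_{m-\mathbf e_j}.
\end{equation}
\end{thm}

The faces and curves are the vertices and edges of a tree. Hence \eqref{green} determines every $G_\ell$ by successive elimination.

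We turn to the setting of \cite{LV1}. The system of $n$ curves from $x_1<\dots<x_n$ to $\infty$ in the upper half-plane is defined recursively. The curve $\eta_1$ is an SLE$_\kappa(2,\dots,2)$ from $x_1$ with force points $x_2,\dots,x_n$. Given $\eta_1$, the other curves form a system of the same kind in the component which has $[x_2,\infty)$ on its boundary. Let $H$ be the number of curves passing to the right of $z$. Conformal radii are now seen from $z$.

Put $\vartheta_j=2\arg(z-x_j)$ and $C_n=\prod_{j=1}^n\frac{2\pi\,\Gamma((j+1)\gamma-1)}{\Gamma(\gamma)\Gamma(j\gamma)}$, and define
\begin{multline}\label{Phidef}
\Phi_{p,k}(\nu)=\frac{\prod_j\ch0{\vartheta_j}^{(n+1)\gamma-1}}{C_n\,p!\,k!}\int_{\R^{p+k}}\prod_a\Big(\ch{u_a}0^{-n\gamma}\prod_j\ch{u_a}{\vartheta_j}^{-\gamma}\Big)\\
\times\prod_{a<b}\ch{u_a}{u_b}^{2\gamma}\;e^{i\nu(\sum_au_a-\frac12\sum_j\vartheta_j-\pi k)}\,dt .
\end{multline}
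Here $p$ variables lie on a vertical line through $(0,\vartheta_1)$, and $k$ variables lie on one through $(\vartheta_n,2\pi)$.

\begin{thm}[Curves growing toward infinity]\label{th3}
For $n\ge1$, $0\le k\le n$ and $|\re\nu|<\gamma$,
\begin{equation}\label{dyson}
\E\big[\CR^s;\,H=k\big]=(2\im z)^s\,\Phi_{n-k,k}(\nu).
\end{equation}
In particular, $\PP(H=k)=\Phi_{n-k,k}(\gamma-1)$. If $\kappa\le4$, then for $1\le j\le n$,
\begin{equation}\label{dysongreen}
\lim_{\epsilon\downarrow0}\epsilon^{d-2}\,\PP(\CR_j\le\epsilon)=\frac2{2-d}\,(2\im z)^{d-2}\,\Phi_{j-1,n-j}(0).
\end{equation}
\end{thm}

For the last theorem, fix $z=e^{i\theta}$ with $0<\theta<\pi$. Let $w_1,\dots,w_n$ be the circular Jacobi ensemble on the unit circle $\T$ with density proportional to
\begin{equation}\label{CJ}
\prod_a|w_a-z|^{2\gamma-2}\prod_{a<b}|w_a-w_b|^{2\gamma}.
\end{equation}
Let $\mathcal N$ be the number of points in the arc $A=\{w\in\T:|\arg w|<\theta\}$, and let $P(w)=\prod_a(w-w_a)$.

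\begin{thm}[Curves with common endpoints]\label{th4}
As $x_1,\dots,x_n\to0$, the pair $(H,\CR)$ converges in law to a limit $(H_n,\CR_n)$. Let $T=\gamma^{-1}\log(2\sin\theta/\CR_n)$, and let $W$ be an independent standard Brownian motion. Then
\begin{equation}\label{identity}
\big(H_n,\ W_T+(\gamma-1)T\big)\ \overset{\rm law}=\ \Big(\mathcal N,\ \log\Big|\frac{P(z)}{P(\bar z)}\Big|\Big).
\end{equation}
As $n\to\infty$, the variable $(H_n-n\theta/\pi)/\sqrt{\log n}$ converges in law to a centered Gaussian with variance $\kappa/(4\pi^2)$.
\end{thm}

\begin{remark}
Part (b) of Theorem \ref{th1} applies to all patterns with $N\le2$ and to every face of a rainbow of any size. The first pattern to which it does not apply is $\alpha=\{(1,6),(2,3),(4,5)\}$. In that case \eqref{main} gives $\cZ_\alpha=\cI_{(0,2,0,1,0,0)}-\cI_{(0,3,0,0,0,0)}$.
\end{remark}

\begin{remark}
For $n=2$, the integrand in \eqref{dysongreen} becomes $(w-z)^{2\gamma-1}(w-\bar z)^{2\gamma-1}(w-x_1)^{-\gamma}(w-x_2)^{-\gamma}$ in the half-plane. This is the integrand of the Green's function in \cite{LV1,LV2}. Theorem \ref{th4} gives $\PP(H_2=2)=(\theta^2-\sin^2\theta)/\pi^2$ for $\kappa=4$ and $\PP(H_2=1)=\frac45\sin^2\theta$ for $\kappa=8/3$, in agreement with \cite{GC}.
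\end{remark}

\section{The case of one curve}\label{onesec}

The mechanism of the proof can be seen when $N=1$. Put $\delta=\theta_2-\theta_1$ and let the line pass through the midpoint of $I_1$. Then
\[
\cI_{(1,0)}=\frac{(2\sin\frac\delta2)^{\gamma/2}}B\int_\R\frac{e^{-\nu t}\,dt}{(2\cosh t-2\cos\frac\delta2)^{\gamma}},\qquad Z=\big(2\sin\tfrac\delta2\big)^{-2h}.
\]
As $\delta\to0$, the line is trapped between the two points. The integral is asymptotic to $B\delta^{1-2\gamma}$, so $\cI_{(1,0)}/Z\to1$. As $\delta\to2\pi$, the points merge away from the line and $\cI_{(1,0)}/Z\to0$. The function $\E[\CR^s;E_{\{(1,2)\}}]$ has the same two limits and solves the same second order equation, which identifies the two functions for $s\ge0$. For $\kappa=4$ the result is $\sin(\nu(\pi-\delta/2))/\sin(\pi\nu)$, the familiar transform of the exit time of Brownian motion from $(0,\pi)$.

For general $N$, the two endpoint limits are replaced by $\binom{2N}N$ iterated limits, and we must show that these determine a solution.

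\section{Description of method}\label{methodsec}

The radial BPZ system, together with rotation invariance, reads
\begin{equation}\label{BPZ}
\cD_jf=\Lambda f\quad(1\le j\le2N),\qquad\sum_j\partial_jf=0,
\end{equation}
where $\Lambda=\frac\gamma8-\frac{\nu^2}{2\gamma}$ and
\[
\cD_j=\frac\kappa2\partial_j^2+\sum_{l\ne j}\Big(\cot\frac{\theta_l-\theta_j}2\,\partial_l-\frac h{2\sin^2\frac{\theta_l-\theta_j}2}\Big).
\]
Let $\Lambda_0$ be the value of $\Lambda$ at $s=0$, so that $\Lambda=\Lambda_0+s$.

\subsection{Facts about SLE}\label{factsec}
We use four known facts. The first two are proved in \cite{PW} for $\kappa\le4$ and in \cite{AHSY,FLPW,Zh} for $4<\kappa<8$.

\smallskip\noindent\textbf{(F1)} The function $Z_\sigma$ is positive, smooth, and M\"obius covariant with weight $h$ at each point. It solves the BPZ equations, which in our coordinates is \eqref{BPZ} with $\Lambda=\Lambda_0$. As $\theta_j$ and $\theta_{j+1}$ merge, $(\theta_{j+1}-\theta_j)^{2h}Z_\sigma$ tends to $Z_{\sigma\setminus\{j,j+1\}}$ if $\{j,j+1\}\in\sigma$, and to $0$ otherwise. Here $Z_\emptyset=1$.

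\smallskip\noindent\textbf{(F2)} For any $\{j,k\}\in\sigma$, the measure $Z_\sigma\PP_\sigma$ can be sampled as follows. First take a chordal SLE$_\kappa$ between the two points, with weight $\ch{\theta_j}{\theta_k}^{-2h}$. Then, in each complementary component, use the measure $Z\PP$ of the induced pairing. The weight is zero if two paired points are separated. Given all the other curves, $\eta_\ell$ is a chordal SLE$_\kappa$ in the component $D_\ell$ which joins its endpoints. Given an initial segment of one curve, the rest is again a multiple SLE, and the driving function of that segment has drift $\kappa\,\partial_j\log Z_\sigma$.

\smallskip\noindent\textbf{(F3)} Let $\eta$ be a chordal SLE$_\kappa$ in a simply connected domain $D$. Consider a closed annulus with radii $r<R$ whose inner circle is not contained in $D$. Suppose that one of the two boundary arcs of $D$ between the endpoints of $\eta$ avoids the annulus. Then $\eta$ crosses the annulus with probability at most $C(r/R)^c$, where $C,c>0$ depend only on $\kappa$. This is the bound on unforced crossings of \cite{KS}.

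\smallskip\noindent\textbf{(F4)} For a chordal SLE$_\kappa$ in $D$ and $z\in D$, let $G_D=\CR_D^{d-2}\sin^{2\gamma-1}\theta$. Here $\CR_D$ is the conformal radius of $D$ and $\theta/\pi$ is the harmonic measure of one of the two boundary arcs, both seen from $z$. Then, uniformly as $\epsilon/\CR_D\to0$,
\[
\PP(\CR\le\epsilon,\ z\text{ lies on a given side})=\tfrac12c_*\,\epsilon^{2-d}G_D\,(1+o(1)),
\]
with a constant $c_*=c_*(\kappa)>0$. Without the side and the factor $\frac12$, this is in \cite{LR}. The proof there uses that the angle, conditioned on the conformal radius reaching $\epsilon$, converges uniformly to a law symmetric about $\pi/2$. Schramm's formula then gives the factor $\frac12$.

\subsection{The integrals}
It is convenient to allow several lines through the same interval. The integral $\cI$ is then normalized by the factorials of all their multiplicities.

\begin{lemma}\label{Ilemma}
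The integrals $\cI$ converge absolutely, are holomorphic for $|\re\nu|<\gamma$, and solve \eqref{BPZ}. They do not change when a line is moved without crossing a marked point or another line. The integrals $\cJ_m$ also converge absolutely.
\end{lemma}

\begin{proof}
We have $\sum_{a<b}|t_a-t_b|\le(N-1)\sum|t_a|$. Hence, locally uniformly in the angles,
\begin{equation}\label{decay}
|\Omega|\le Ce^{(|\re\nu|-\gamma N)\sum|t_a|+\gamma\sum_{a<b}|t_a-t_b|}\le Ce^{-(\gamma-|\re\nu|)\sum|t_a|}.
\end{equation}
The same estimate bounds the integrand of $\cJ_m$ by $Ce^{-2\gamma\sum|t_a|}$. Since $2\gamma>1$, the integrand is $C^1$ in each $t_a$, so total derivatives integrate to zero. This proves independence of the position of a line. It also proves rotation invariance, because $\Omega$ is invariant under a common shift of all its arguments.

Fix $j$. Let $y_k$ run over the remaining angles and the $u_a$, and give them charges $\varepsilon_k=1$ and $\varepsilon_k=-2$, respectively. Thus $\sum\varepsilon_k=-1$. Put $c_k=\cot\frac{y_k-\theta_j}2$ and $S=\sum\varepsilon_kc_k$. Logarithmic differentiation and the identity $(c_k-c_l)\cot\frac{y_k-y_l}2=-1-c_kc_l$ give
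\begin{align*}
\frac\kappa2\frac{\partial_j^2\Omega}\Omega&=\frac\gamma8S^2+\frac{i\nu}2S-\frac{\nu^2}{2\gamma}-\frac14\sum_k\varepsilon_k(1+c_k^2),\\
\sum_kc_k\frac{\partial_{y_k}\Omega}\Omega&=-\frac\gamma8S^2-\frac{i\nu}2S+\frac\gamma8+\sum_k\Big(\frac\gamma4\varepsilon_k+\frac\gamma8\varepsilon_k^2\Big)(1+c_k^2).
\end{align*}
In the sum of these two lines, the coefficient of $1+c_k^2$ is $h/2$ for an angle and $1/2$ for an integration variable. Therefore
\[
(\cD_j-\Lambda)\Omega=-\sum_a\partial_{u_a}\Big(\cot\frac{u_a-\theta_j}2\,\Omega\Big),
\]
which integrates to zero.
\end{proof}

\begin{lemma}\label{pinchlemma}
Suppose that all lines and marked points lie in a real interval of length less than $2\pi$.
\begin{enumerate}
\item[(a)] Two neighboring lines with multiplicities $m'$ and $m''$, with no marked point between them, can be replaced by one line with multiplicity $m'+m''$. This produces the factor $[m'+m'']!/([m']!\,[m'']!)$.
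\item[(b)] Let $\theta_j=\xi-\delta/2$ and $\theta_{j+1}=\xi+\delta/2$, and let the only line between them be the one through $\xi$, with multiplicity $M$. If $M=0$, then $\delta^{2h}\cI\to0$ as $\delta\to0$. If $M\ge1$, then $\delta^{2h}\cI$ tends to the integral in which the two points are deleted and $M$ is replaced by $M-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the right line approach the left one. For $u'$ on the left line and $u''$ on the right line, $\ch{u'}{u''}^{2\gamma}$ tends to its modulus times $e^{i\pi\gamma\operatorname{sgn}(t''-t')}$. Order the variables on each line. Summing the resulting phases over all shuffles of the two lists gives the Gaussian binomial coefficient.

(b) The factor $\ch{\theta_j}{\theta_{j+1}}^{\gamma/2}$ is asymptotic to $\delta^{\gamma/2}$, and $\delta^{2h+\gamma/2}=\delta^{2\gamma-1}\to0$. This settles the case $M=0$.

If $M\ge1$, let $u_*=\xi+it_*$ be the variable on the line for which $|t_*|$ is smallest. There are $M$ choices, which turns $M!$ into $(M-1)!$. By \eqref{decay}, the region $|t_*|>1$ contributes $O(\delta^{2\gamma-1})$. In the region $|t_*|\le1$, put $t_*=\delta\tau$. Since
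\[
\ch{u_*}{\theta_j}\ch{u_*}{\theta_{j+1}}=2\cosh t_*-2\cos\tfrac\delta2,
\]
the corresponding factor of $\Omega$, multiplied by $\delta^{2\gamma-1}dt_*$, tends to $(\tau^2+\frac14)^{-\gamma}d\tau$ and is bounded by a constant multiple of it.

Any other variable $u$ interacts with the three merging points through
\[
\ch u{u_*}^{2\gamma}\ch u{\theta_j}^{-\gamma}\ch u{\theta_{j+1}}^{-\gamma}.
\]
This tends to $1$ and is uniformly bounded. For $u$ on the same line, the bound follows from $|\im u|\ge|t_*|$. The analogous factors for the other marked points tend to $1$, and so does $e^{i\nu(u_*-\xi)}$. What remains is the integrand with $N-1$ variables. Dominated convergence finishes the proof, and the $\tau$-integral cancels one factor $B$.
\end{proof}

For a pattern $\beta$, choose an order of its links in which each link comes after all links that it covers. Let $\mathcal L_\beta f$ be the iterated limit in which, for each link $(j,k)$ in turn, we multiply by $(\theta_k-\theta_j)^{2h}$ and let the covered arc shrink to a point.

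\begin{lemma}\label{Klemma}
We have $\mathcal L_\beta\cI_m=K(m,\beta)$.
\end{lemma}

\begin{proof}
Let $I_r$ be uncovered. Add $2\pi$ to $\theta_1,\dots,\theta_r$ and to the lines through $I_1,\dots,I_r$. This leaves $\Omega_0$ unchanged and multiplies $\Omega$ by $e^{-i\pi\nu\omega}$. After the shift, all links of $\beta$ lie in one interval of length less than $2\pi$.

When the turn of a link $\ell$ comes, each link under it has absorbed one variable, so $M_\ell$ variables remain under $\ell$. We merge their lines by Lemma \ref{pinchlemma}(a) and then apply Lemma \ref{pinchlemma}(b). The limit is zero unless $M_\ell\ge1$. Otherwise we gain the multinomial coefficient
\[
[M_\ell]!\Big/\Big(\prod_{\ell'}[M_{\ell'}-1]!\prod_j[m_j]!\Big),
\]
where $\ell'$ and $I_j$ run over the links and intervals directly under $\ell$. If all $M_\ell\ge1$, then all $N$ variables are absorbed. In that case $M_\ell=1$ for the outermost links and $m_j=0$ for the uncovered intervals. The product of the coefficients therefore telescopes to the quotient in \eqref{Kdef}.
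\end{proof}

\subsection{The expectations}

\begin{lemma}\label{Zlemma}
Let $s\ge0$. Then $\cZ_\alpha$ is a smooth solution of \eqref{BPZ}, and $\mathcal L_\beta\cZ_\alpha=\delta_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Choose one curve $\eta$, with endpoints $j$ and $k$. By (F2),
\[
\cZ_\alpha=\ch{\theta_j}{\theta_k}^{-2h}\,\E X,\qquad Z_{\bar\alpha}=\ch{\theta_j}{\theta_k}^{-2h}\,\E Y,\qquad0\le X\le Y,
\]
where $\E$ refers to chordal SLE. The variable $Y$ is the product of the partition functions of the complementary components. To obtain $X$, replace the factor of the component of $0$ by its weighted version \eqref{Zdef}, and multiply by the indicator that the position of $0$ is compatible with $\alpha$. We will use the following form of dominated convergence: if $X$ and $Y$ converge in probability and $\E Y$ converges to the expectation of the limit, then the same is true of $\E X$.

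We first prove continuity, by induction on $N$. By M\"obius covariance, we may fix the endpoints of $\eta$ and move the bulk point and the other boundary points. Almost surely, none of these points lies on $\eta$. So $X$ and $Y$ are almost surely continuous at a given configuration. Since $Z_{\bar\alpha}$ is continuous, so is $\cZ_\alpha$.

Next, grow the curve from $e^{i\theta_j}$ in the radial parametrization, and stop before the angles leave a compact set. By (F1) and (F2), the angles form a diffusion with generator
\[
f\mapsto Z_{\bar\alpha}^{-1}(\cD_j-\Lambda_0)(Z_{\bar\alpha}f).
\]
The conformal radius of the slit disk is $e^{-t}$, so $e^{-st}\cZ_\alpha/Z_{\bar\alpha}$ is a martingale along this diffusion. As in \cite{D15,PW}, it follows that $\cD_j\cZ_\alpha=\Lambda\cZ_\alpha$ in the sense of distributions. The sum of these equations over $j$ is elliptic, so $\cZ_\alpha$ is smooth. Rotation invariance is clear.

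Finally, let $I_j$ shrink to a point. We claim that $(\theta_{j+1}-\theta_j)^{2h}\cZ_\alpha$ tends to $\cZ_{\alpha\setminus(j,j+1)}$ if $(j,j+1)\in\alpha$, and to $0$ otherwise. If the two points are not paired, this follows from $0\le\cZ_\alpha\le Z_{\bar\alpha}$ and (F1). If they are paired, take $\eta$ to be the curve joining them. Its diameter tends to zero in probability. Hence $Y\to Z_{\bar\alpha\setminus\{j,j+1\}}$ in probability, and $X$ tends to $\cZ_{\alpha\setminus(j,j+1)}$ or to $0$, according as the link covers $I_j$ or the complementary arc. By (F1), $\E Y$ converges to the limit of $Y$. This proves the claim, and iterating it gives $\mathcal L_\beta\cZ_\alpha=\delta_{\alpha\beta}$.
\end{proof}

\subsection{The dimension}
The next lemma is a special case of a result in \cite{HW}, and the use of square-free derivatives is taken from there. For large $\Lambda$ there is a short direct proof.

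\begin{lemma}\label{dimlemma}
If $\Lambda>0$ is large enough, the space of smooth solutions of \eqref{BPZ} has dimension at most $\binom{2N}N$.
\end{lemma}

\begin{proof}
Write $\Lambda=\kappa\mu^2/2$ with $\mu\ge1$. The equations take the form $\partial_j^2f=\mu^2f+Q_jf$, where $Q_j$ is a first order operator with analytic coefficients which does not depend on $\mu$. By ellipticity, solutions are real analytic.

Fix a configuration $\theta^0$. For $J\subset\{1,\dots,2N\}$, put $v_J=\mu^{-|J|}\big(\prod_{j\in J}\partial_j\big)f(\theta^0)$. By induction on $p$, each derivative of $f$ of order $p$ at $\theta^0$ is $O(\mu^p|v|)$, with a constant independent of $\mu$. In particular, $v$ determines $f$.

Apply $\mu^{-|J|-1}\prod_{j\in J}\partial_j$ to the equation $\sum_j\partial_jf=0$. This gives
\[
\sum_jv_{J\triangle\{j\}}=O(|v|/\mu).
\]
The left-hand side is the action on $v$ of the adjacency matrix of the $2N$-dimensional cube. This matrix is symmetric, with eigenvalues $2N-2l$ of multiplicity $\binom{2N}l$. For large $\mu$, the orthogonal projection of $v$ onto its kernel therefore determines $v$.
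\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Let $\nu$ be purely imaginary, with $|\nu|$ large. By Lemmas \ref{Zlemma} and \ref{dimlemma}, the $\cZ_\beta$ form a basis of the solutions of \eqref{BPZ}, with dual basis $\mathcal L_\beta$. Lemmas \ref{Ilemma} and \ref{Klemma} now give \eqref{main} for these $\nu$.

To prove (a), call a link \emph{wrapping} if it covers $I_{2N}$. Let $w(\alpha)$ be the number of wrapping links. Write the other links as $(j,k)$ with $1\le j<k\le2N$, and let $L(\alpha)$ be the set of their left ends $j$. The set $L(\alpha)$ determines $\alpha$: the non-wrapping links are recovered by matching parentheses, and the remaining points are joined by nested wrapping links.

Suppose that $K(m(\alpha),\beta)\ne0$. Proceeding from the inside out, we can then match the links of $\beta$ bijectively with the variables, so that each link covers the line of its variable. The variables over $I_{2N}$ must be matched with wrapping links, so $w(\beta)\ge w(\alpha)$. If equality holds, each $j\in L(\alpha)$ is matched with a non-wrapping link of $\beta$ whose left end is at most $j$. Then the sum of the elements of $L(\beta)$ is smaller than that of $L(\alpha)$, unless $\beta=\alpha$. This proves triangularity. For $\beta=\alpha$, the numbers $M_\ell$ equal $1$ on the non-wrapping links and $w(\alpha),\dots,2,1$ on the wrapping links. So the quotient in \eqref{Kdef} is $1$.

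For (b), suppose that $K(m,\beta)\ne0$ and take a leaf $(j,j+1)$ of $\beta$. Then $m_j\ge1$, so this is also a leaf of $\alpha$. Removing it from both patterns and lowering $m_j$ by one leaves a situation of the same kind, with $N-1$ links. By induction, $\beta=\alpha$. The quotient in \eqref{Kdef} is again $1$.

It remains to extend the range of $\nu$. By (a), the inverse matrix is entire in $\nu$. Hence, for large imaginary $\nu$ of either sign, $\cZ_\alpha$ agrees with a function which is holomorphic in the strip $|\re\nu|<\gamma$. That function is even in $\nu$, so it is holomorphic in $s$ near every point of $(d-2,\infty)$. On the other hand, $\cZ_\alpha$ is the Laplace transform in $s$ of a positive measure on $[0,\infty)$. By Landau's theorem, such a transform is singular at its abscissa of convergence. So it converges for $\re s>d-2$, and \eqref{main} holds throughout the strip. \qed

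\section{Proof of Theorem \ref{th2}}\label{greensec}

We begin with \eqref{residue}. Let $u_*$ be the variable with the smallest imaginary part $t_*$, and suppose that it lies over $I_j$. There are $m_j$ choices for it. Take $\nu$ slightly less than $\gamma$. The region $t_*\ge0$ gives a bounded contribution. For $t_*<0$, the argument for \eqref{decay}, now with $|t_a-t_*|=t_a-t_*$, gives
\[
|\Omega|\le Ce^{-(\gamma-\nu)|t_*|}\,e^{-\gamma\sum'|t_a|},
\]
where the prime indicates that $u_*$ is omitted.

As $t_*\to-\infty$, the quantity $\ch y{u_*}$ is asymptotic to $e^{i(u_*-y-\pi)/2}$, $e^{i(u_*-y)/2}$ or $e^{i(u_*-y+\pi)/2}$, according as $y$ lies to the left of, on, or to the right of the line of $u_*$. Thus the exponential in $\Omega$, multiplied by all factors of $\Omega_0$ which involve $u_*$, is asymptotic to
\[
e^{i(\nu-\gamma)(\sum u_a-\frac12\sum\theta_l)}\;e^{i\pi\gamma(j-m_j-2\sum_{l<j}m_l)}.
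\]
We multiply by $\gamma-\nu$, integrate over $t_*$, and use dominated convergence in the other variables. This gives \eqref{residue}.

To pass to the individual curves, we need an estimate which for two curves and $\kappa\le4$ is proved in \cite{LV1}.

\begin{lemma}\label{twolemma}
There is $c'>0$ such that the probability that two different curves meet $\{|w|\le\epsilon\}$ is $O(\epsilon^{2-d+c'})$.
\end{lemma}

\begin{proof}
By Theorem \ref{th1} and Koebe's theorem, the probability that some curve meets $\{|w|\le\epsilon\}$ is $O(\epsilon^{2-d-\delta})$ for every $\delta>0$.

Let $S_p$ be the set of curves meeting $\{|w|\le\epsilon^{p/N}\}$, for $1\le p\le N$. If $|S_N|\ge2$, then $S_p=S_{p+1}$ for some $p<N$. Choose $\ell\in S_p$ such that all other curves of $S_p$ lie on the same side of $\eta_\ell$. Then three things happen:
\begin{itemize}
\item a curve other than $\eta_\ell$ meets $\{|w|\le\epsilon\}$;
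\item no curve on the opposite side of $\eta_\ell$ meets $\{|w|\le\epsilon^{p/N}\}$;
\item $\eta_\ell$ crosses the annulus with radii $\epsilon^{(p+1)/N}$ and $\epsilon^{p/N}$.
\end{itemize}
Fix $p$, $\ell$ and the side. The first two conditions depend only on the other curves, and they imply that (F3) applies in $D_\ell$. So the three conditions together have probability $O(\epsilon^{2-d-\delta+c/N})$. We take $\delta<c/N$ and sum over the finitely many choices.
\end{proof}

Put $\rho=\epsilon^{1-\delta}$, with $\delta>0$ so small that two curves meet $\{|w|\le\rho\}$ with probability $o(\epsilon^{2-d})$. Off this event, $\CR\le\epsilon$ implies that exactly one curve $\eta_\ell$ meets that disk. In that case the disk is contained in $D_\ell$, and $0$ lies in one of the two faces bordering $\eta_\ell$. Moreover, $\CR_\ell/\CR\to1$ uniformly, by Beurling's estimate.

We condition on the other curves and apply (F4) in $D_\ell$. With $g_\ell(\rho)=c_*\E[G_{D_\ell};\,\{|w|\le\rho\}\subset D_\ell]$, this gives
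\begin{align*}
\epsilon^{d-2}\PP(\CR_\ell\le\epsilon)&=(1+o(1))\,g_\ell(\rho)+o(1),\\
\epsilon^{d-2}\PP(\CR\le\epsilon,\,E_\alpha)&=(1+o(1))\,\tfrac12\sum_\ell g_\ell(\rho)+o(1),
\end{align*}
where the sum is over the curves bordering the face of $\alpha$. By monotone convergence, $g_\ell(\rho)$ increases to a limit $G_\ell\in[0,\infty]$ as $\epsilon\to0$. The second line then implies
\[
\lim_{s\downarrow d-2}(s-d+2)\,\E[\CR^s;E_\alpha]=\frac{2-d}2\sum_\ell G_\ell .
\]
Since $(s-d+2)/(\gamma-\nu)\to1$, this is \eqref{green}. The left-hand side is finite by Theorem \ref{th1}(a) and \eqref{residue}, so each $G_\ell$ is finite. \qed

\section{Proof of Theorem \ref{th3}}\label{dysonsec}

We first evaluate \eqref{Phidef} when the starting points coincide.

\begin{lemma}\label{fusedlemma}
Let $\vartheta_1=\dots=\vartheta_n=2\theta$ and $z=e^{i\theta}$. Then
\[
\Phi_{n-k,k}(\nu)=\frac1{C_nk!(n-k)!}\int\prod_a|w_a-z|^{\gamma-1+\nu}|w_a-\bar z|^{\gamma-1-\nu}\prod_{a<b}|w_a-w_b|^{2\gamma}\,|dw|,
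\]
where the integral is over $A^k\times(\T\setminus A)^{n-k}$. Moreover, $\sum_k\Phi_{n-k,k}(\gamma-1)=1$.
\end{lemma}

\begin{proof}
Use the lines $\re u=\theta$ and $\re u=\theta+\pi$. Then $\ch u0$ and $\ch u{2\theta}$ are complex conjugates, every $\ch{u_a}{u_b}$ is nonnegative, and the exponential equals $e^{-\nu\sum t_a}$.

The substitution $e^{iu}=(w-z)/(w-\bar z)$ maps the two lines to $\T\setminus A$ and $A$, respectively. With $\varrho(w)=|w-z||w-\bar z|$, we have $e^{-t}=|w-z|/|w-\bar z|$ and
\[
|\ch u{u'}|=\frac{2\sin\theta\,|w-w'|}{\sqrt{\varrho(w)\varrho(w')}},\qquad|\ch u0|=\frac{2\sin\theta}{\sqrt{\varrho(w)}},\qquad|dt|=\frac{2\sin\theta\,|dw|}{\varrho(w)} .
\]
The powers of $2\sin\theta$ cancel, and each $\varrho(w_a)$ appears with exponent $\gamma-1$. This proves the formula. By the Morris integral \cite{FoW}, the integral of \eqref{CJ} over $\T^n$ equals $n!\,C_n$, which gives the last assertion.
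\end{proof}

Now take $N=n$ and the rainbow pairing, which joins $j$ to $2n+1-j$. We think of $\theta_1,\dots,\theta_n$ as endpoints and put $\theta_{n+j}=\vartheta_j$. Let $\alpha_k$ be the pattern in which $k$ links cover $I_{2n}$ and $n-k$ links cover $I_n$. Write $Z$ for the partition function and $F_k=\cZ_{\alpha_k}/Z$.

\begin{lemma}\label{limitlemma}
Let $s\ge0$.
\begin{enumerate}
\item[(a)] The function $F_k$ extends analytically to $\theta_1=\dots=\theta_n=0$, where it equals $\Phi_{n-k,k}$. In particular, $0\le\Phi_{n-k,k}\le1$.
\item[(b)] If $\vartheta_1,\dots,\vartheta_{n-l}\to0$ and $\vartheta_{n-l+1},\dots,\varthe_n\to2\pi$, then $\Phi_{n-k,k}\to\delta_{kl}$.
\item[(c)] Let $n\ge2$. Suppose that $\vartheta_1\to0$ and that $\vartheta_2,\dots,\vartheta_n$ converge to distinct limits in $(0,2\pi)$. Then $\Phi_{n-k,k}$ tends to the function $\Phi_{n-1-k,k}$ of these $n-1$ limits if $k<n$, and to $0$ if $k=n$.
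\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem \ref{th1}(b), $\cZ_{\alpha_k}=e^{-i\pi\nu k}\cI_m$ with $m_n=n-k$ and $m_{2n}=k$. Let
\[
V=\prod_{j<l\le n}\ch{\theta_j}{\theta_l}^{\gamma/2}\ch{\vartheta_j}{\vartheta_l}^{\gamma/2}.
\]
No line separates two points of the same group. Hence $\cZ_{\alpha_k}/V$ is analytic when points within either group merge. Summing over $k$ at $s=0$, we see that the same is true of
\begin{equation}\label{Rdef}
R=\frac ZV\prod_{j=1}^n\ch{\theta_j}{\theta_{2n+1-j}}^{(n+2)\gamma/2-1}.
\end{equation}
At each point, $R$ has weight $h+\frac\gamma4(n-1)-\frac\gamma4(n+2)+\frac12=0$, so it is M\"obius invariant.

When $\theta_1=\dots=\theta_n$, M\"obius maps can shrink the second group to a point. Therefore $R$ is constant on such configurations, and Lemma \ref{fusedlemma} shows that its value is $C_n/B^n$. Solving \eqref{Rdef} for $Z$ and substituting into $F_k$, we obtain \eqref{Phidef}.

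(b) By (a), it suffices to estimate $F_k$ uniformly when all $2n$ boundary points are close to $1$. The links of $\alpha_l$ then form two nested families of short arcs. Consider the innermost curve of a family, and condition on all the others. By (F3), it stays close to $1$ with high probability. On that event, the next curve has a domain with one boundary arc close to $1$, and (F3) applies again. After $n$ steps we find that all curves have small diameter with high probability. Then $E_{\alpha_l}$ occurs and $\CR$ is close to $1$.

(c) By (F3), the curve from $\vartheta_1$ to $\theta_n$ is small with high probability, uniformly for endpoints $\theta_1,\dots,\theta_n$ close to $0$. Given this curve, the others form a rainbow with $n-1$ curves. After uniformization, its endpoints are close to $0$ and its starting points are close to the limits of $\vartheta_2,\dots,\vartheta_n$. We now use the continuity in (a), with $n-1$ in place of $n$.
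\end{proof}

We prove \eqref{dyson} for $s\ge0$ by induction on $n$. The case $n=1$ is Theorem \ref{th1}. Let $n\ge2$ and grow $\eta_1$. Denote by $\CR(t)$ the conformal radius of the slit domain at time $t$, and by $\vartheta(t)$ the angles after uniformization. We claim that
\[
X_t=\CR(t)^s\,\Phi_{n-k,k}(\nu;\vartheta(t))
\]
is a local martingale until $z$ is swallowed.

To see this, write the rainbow in the half-plane, with endpoints $y_j$. By Lemma \ref{Zlemma}, $(2\im z)^sF_k$ solves the It\^o equation for the Loewner chain from $x_1$ with drift $\kappa\,\partial_{x_1}\log Z$. Both $F_k$ and $R$ are analytic in the variables $1/y_j$ at zero. Hence the terms $\frac2{y_j-x_1}\partial_{y_j}F_k$ vanish as all $y_j\to\infty$. By \eqref{Rdef}, the drift tends to $\sum_{j\ge2}2/(x_1-x_j)$, which is the drift of SLE$_\kappa(2,\dots,2)$. This proves the claim. The local martingale is bounded by Lemma \ref{limitlemma}(a).

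The curve $\eta_1$ is continuous and transient, and it does not hit $[x_2,\infty)$, see \cite{MS}. Let $D'$ be the complementary component with $[x_2,\infty)$ on its boundary, and let $t$ increase to the swallowing time of $z$, which may be infinite. Then $\CR(t)$ converges to the conformal radius of the component of $z$. The angles are multiples of harmonic measures, and there are three cases.
\begin{itemize}
\item The point $z$ lies to the left of $\eta_1$. Then $H=n$ and all $\vartheta_j(t)\to2\pi$.
\item The point $z$ lies to the right of $\eta_1$ but not in $D'$, which can happen only if $\kappa>4$. Then $H=n-1$, $\vartheta_1(t)\to0$, and the other angles tend to $2\pi$.
\item The point $z$ lies in $D'$. Then $\vartheta_1(t)\to0$, and the other angles tend to the corresponding angles in $D'$.
\end{itemize}
In the first two cases, the later curves do not affect $\CR$, and Lemma \ref{limitlemma}(b) gives $X_t\to\CR^s1_{\{H=k\}}$. In the third case, Lemma \ref{limitlemma}(c) and the induction hypothesis give $X_t\to\E[\CR^s1_{\{H=k\}}\mid\eta_1]$. Taking expectations proves \eqref{dyson} for $s\ge0$. Landau's theorem extends it to the strip as before.

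For $\kappa\le4$, each curve of the system is a chordal SLE$_\kappa$ given the others, see \cite{MS,HPW}. The argument of Section \ref{greensec} therefore applies, after mapping to the disk. In the residue computation both phases equal $e^{i\pi\gamma k}$, and they cancel the factor $e^{-i\pi\nu k}$. If $G_j$ denotes the limit in \eqref{dysongreen}, we get
\[
G_{n-k}+G_{n-k+1}=\frac{2(2\im z)^{d-2}}{2-d}\big(\Phi_{n-k-1,k}(0)+\Phi_{n-k,k-1}(0)\big).
\]
Here $G_0=G_{n+1}=0$, and terms with a negative index are omitted. Induction on $k$ gives \eqref{dysongreen}. \qed

\section{Proof of Theorem \ref{th4}}\label{jacobisec}

The right-hand side of \eqref{dyson} is continuous as $x_1,\dots,x_n\to0$, for all $s$ in a neighborhood of $0$. This gives convergence in law, together with convergence of these moments. Put $\nu=\gamma-1+\lambda$ with $\lambda$ small and real, so that $-\gamma s=\lambda^2/2+(\gamma-1)\lambda$. By Lemma \ref{fusedlemma},
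\[
\E\big[e^{\lambda(W_T+(\gamma-1)T)};H_n=k\big]=\E\Big[\Big(\frac{\CR_n}{2\sin\theta}\Big)^s;H_n=k\Big]=\E\Big[\Big|\frac{P(z)}{P(\bar z)}\Big|^\lambda;\mathcal N=k\Big].
\]
This proves \eqref{identity}.

It remains to prove the central limit theorem for $\mathcal N$. We adapt Killip's argument for the circular $\beta$-ensemble \cite{Ki}. After a rotation and a reflection, the weight in \eqref{CJ} is $|P(1)|^{2\gamma-2}$ and the arc is $\{e^{i\psi}:0<\psi<\vartheta\}$, where $\vartheta=2\theta$.

Without this weight, the ensemble has the following description \cite{KN,KSt}. There are independent rotation invariant variables $\zeta_0,\dots,\zeta_{n-1}$, where $|\zeta_{n-1}|=1$ and $|\zeta_k|^2$ has the Beta$(1,\gamma p)$ law for $p=n-k-1\ge1$. They satisfy $|P(1)|=\prod_k|1-\zeta_k|$. Moreover, $|\mathcal N-\psi_{n-1}/2\pi|\le1$, where $\psi_0=\vartheta$ and
\[
\psi_{k+1}=\psi_k+\vartheta+\Delta_k,\qquad\Delta_k=2\im\log\frac{1-\zeta_k}{1-\zeta_ke^{i\psi_k}} .
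\]

With the weight, the $\zeta_k$ remain independent, and the law of each is tilted by $|1-\zeta_k|^{2\gamma-2}$, as in \cite{BNR}. The region $|\zeta_k|>\frac12$ has exponentially small mass in $p$. Expanding the tilt at the origin, we find
\[
\E\zeta_k=\frac{1-\gamma}{\gamma p}+O(p^{-2}),\qquad\E|\zeta_k|^2=\frac1{\gamma p}+O(p^{-2}),\qquad|\E\zeta_k^2|+\E|\zeta_k|^4=O(p^{-2}).
\]
We also have $|\Delta_k|\le C|\zeta_k|$ and
\[
\Delta_k=\im\big[2\zeta_k(e^{i\psi_k}-1)+\zeta_k^2(e^{2i\psi_k}-1)\big]+O(|\zeta_k|^3).
\]
Given $\zeta_0,\dots,\zeta_{k-1}$, the mean and variance of $\Delta_k$ are therefore
\[
\frac{2(1-\gamma)}{\gamma p}\sin\psi_k+O(p^{-3/2})\qquad\text{and}\qquad\frac4{\gamma p}(1-\cos\psi_k)+O(p^{-3/2}).
\]

Since $e^{i\psi_{k+1}}-e^{i\vartheta}e^{i\psi_k}=O(|\zeta_k|)$, summation by parts gives
\[
\Big|(1-e^{i\vartheta})\sum_{k\le n-2}\frac{e^{i\psi_k}}p\Big|\le C+C\sum_{k\le n-2}\frac{|\zeta_k|}p .
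\]
The right-hand side is bounded in $L^1$, and $e^{i\vartheta}\ne1$. Up to errors bounded in $L^1$, the variable $\psi_{n-1}-n\vartheta$ is thus the terminal value of a martingale whose conditional variances sum to $\frac4\gamma\log n$. The fourth moments of its increments have a bounded sum. By the martingale central limit theorem, $(\mathcal N-n\theta/\pi)/\sqrt{\log n}$ converges in law to a centered Gaussian with variance $1/(\pi^2\gamma)=\kappa/(4\pi^2)$. \qed

\begin{thebibliography}{99}
\bibitem{AHSY} M. Ang, N. Holden, X. Sun, P. Yu, Conformal welding of quantum disks and multiple SLE: the non-simple case, arXiv:2310.20583.
\bibitem{BV} D. Beliaev, F. Johansson Viklund, Some remarks on SLE bubbles and Schramm's two-point formula, Comm. Math. Phys. 320 (2013).
\bibitem{BNR} P. Bourgade, A. Nikeghbali, A. Rouault, Circular Jacobi ensembles and deformed Verblunsky coefficients, Int. Math. Res. Not. (2009).
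\bibitem{Cai} G. Cai, Boundary four-point connectivities of conformal loop ensembles, arXiv:2603.28161.
\bibitem{Ca} J. Cardy, Stochastic Loewner evolution and Dyson's circular ensembles, J. Phys. A 36 (2003).
\bibitem{DF} V. S. Dotsenko, V. A. Fateev, Conformal algebra and multipoint correlation functions in 2D statistical models, Nuclear Phys. B 240 (1984).
\bibitem{D15} J. Dub\'edat, SLE and Virasoro representations: localization, and SLE and Virasoro representations: fusion, Comm. Math. Phys. 336 (2015).
\bibitem{FLPW} Y. Feng, M. Liu, E. Peltola, H. Wu, Multiple SLEs for $\kappa\in(0,8)$: Coulomb gas integrals and pure partition functions, arXiv:2406.06522.
\bibitem{FW} Y. Feng, H. Wu, Radial BPZ equations and partition functions of FK-Ising interfaces conditional on one-arm event, preprint (2024).
\bibitem{FK} S. M. Flores, P. Kleban, A solution space for a system of null-state partial differential equations, Parts 1--4, Comm. Math. Phys. 333 (2015).
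\bibitem{FoW} P. J. Forrester, S. O. Warnaar, The importance of the Selberg integral, Bull. Amer. Math. Soc. 45 (2008).
\bibitem{GC} A. Gamsa, J. Cardy, The scaling limit of two cluster boundaries in critical lattice models, J. Stat. Mech. (2005), P12009.
\bibitem{HPW} C. Huang, E. Peltola, H. Wu, Multiradial SLE with spiral: resampling property and boundary perturbation, preprint (2025).
\bibitem{HW} C. Huang, H. Wu, Classification of commutation relation for multi-radial SLE, arXiv:2609.19739.
\bibitem{KS} A. Kemppainen, S. Smirnov, Random curves, scaling limits and Loewner evolutions, Ann. Probab. 45 (2017).
\bibitem{Ki} R. Killip, Gaussian fluctuations for $\beta$ ensembles, Int. Math. Res. Not. (2008).
\bibitem{KN} R. Killip, I. Nenciu, Matrix models for circular ensembles, Int. Math. Res. Not. (2004).
\bibitem{KSt} R. Killip, M. Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles, Duke Math. J. 146 (2009).
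\bibitem{KP} K. Kyt\"ol\"a, E. Peltola, Pure partition functions of multiple SLEs, Comm. Math. Phys. 346 (2016).
\bibitem{LR} G. F. Lawler, M. A. Rezaei, Minkowski content and natural parameterization for the Schramm--Loewner evolution, Ann. Probab. 43 (2015).
\bibitem{LV1} J. Lenells, F. Viklund, Schramm's formula and the Green's function for multiple SLE, arXiv:1701.03698.
\bibitem{LV2} J. Lenells, F. Viklund, Asymptotic analysis of Dotsenko--Fateev integrals, arXiv:1812.07528.
\bibitem{MS} J. Miller, S. Sheffield, Imaginary geometry I: interacting SLEs, Probab. Theory Related Fields 164 (2016).
\bibitem{PW} E. Peltola, H. Wu, Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF, Comm. Math. Phys. 366 (2019).
\bibitem{S} O. Schramm, A percolation formula, Electron. Comm. Probab. 6 (2001).
\bibitem{Zh} D. Zhan, Existence and uniqueness of nonsimple multiple SLE, J. Stat. Phys. 191 (2024).
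\bibitem{Zg} J. Zhang, Multiple radial SLE$(\kappa)$ and quantum Calogero--Sutherland system, preprint (2025).
\end{thebibliography}

\end{document}
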